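# Second-order asymptotics of the Gaussian degraded relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Tan showed that the backoff from capacity of the Gaussian degraded relay channel, at blocklength $n$ and fixed error probability, lies between $-O(\sqrt n\log n)$ and $O(n^{4/5})$. They left its scaling open. We determine the scaling for all channel parameters. It is $\sqrt{n\log n}$, except at one critical relay power, where it is $n^{5/9}(\log n)^{4/9}$. Below the critical power we also find the exact constant, and the exact dispersion under peak power constraints.

## 1. Problem and results

A source maps a uniform message $M$, with $e^L$ possible values, to $X\in\mathbb R^n$. The relay and the destination receive

$$Y_t=X_t+N_t,\qquad Z_t=Y_t+U_t+N'_t .$$

The relay input $U_t$ is a function of $Y^{t-1}$. The noises $N_t\sim\mathcal N(0,1)$ and $N'_t\sim\mathcal N(0,\sigma^2)$ are independent. The destination outputs $\hat M(Z)$, and we require $\Pr[\hat M\ne M]\le\epsilon$ for a fixed $\epsilon\in(0,1)$. For $P,R>0$ we consider two power constraints.

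* **Peak:** $\|X\|^2\le nP$ and $\|U\|^2\le nR$ almost surely.
* **Expected:** $\mathbb E\|X\|^2\le(1-\epsilon)nP$ and $\mathbb E\|U\|^2\le(1-\epsilon)nR$.

Logarithms are natural, $\mathsf C(x)=\frac12\log(1+x)$, and $Q$ is the Gaussian tail function. The factor $1-\epsilon$ is a normalization that gives both problems the same $\epsilon$-capacity [2–4]:

$$C=\max_{0\le\rho\le1}\min\Big\{\mathsf C\big((1-\rho^2)P\big),\ \mathsf C\Big(\frac{P+R+2\rho\sqrt{PR}}{1+\sigma^2}\Big)\Big\}.$$

The *backoffs* $\Delta_n^{\rm pk}$ and $\Delta_n^{\rm ex}$ are the minimum values of $nC-L$ under the two constraints.

### Previous results

Cover and El Gamal [2] found the capacity. Fong and Tan [3] proved

$$-O(\sqrt n\log n)\le\Delta_n^{\rm ex}\le O(n^{4/5})$$

and stated that the exact scaling is unknown. Under peak constraints their coding method gives $O(n^{4/5})$, and they proved the strong converse in [4]. I know of no better bounds. Tan's recent second-order results [5] concern single-hop multiple-access and broadcast channels.

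### New results

**Theorem 1.** Suppose $R<\sigma^2P$, and put $\tau^2=1+\sigma^2$. Let $a>0$ solve $\tau^2(P-a^2R)=P+R+2aR$. Put $S=P-a^2R$, so that $C=\mathsf C(S)$. Define

$$k_1=\frac{1+a}{2(1+S)(1+a\tau^2)},\qquad k_2=\frac{a}{2(1+S)(1+a\tau^2)},$$

$$V_1=k_1^2(4P+2S^2),\qquad V_2=k_2^2\sigma^2(4\tau^2S+4S^2+2\sigma^2S^2).$$

Then

$$\Delta_n^{\rm pk}=\sqrt{n(V_1+V_2)}\,Q^{-1}(\epsilon)+o(\sqrt n),\qquad \Delta_n^{\rm ex}=(1+o(1))\sqrt{V_2\,n\log n}.$$

**Theorem 2.** If $R=\sigma^2P$, both backoffs are $\Theta\big(n^{5/9}(\log n)^{4/9}\big)$. If the direct link is also removed, so that $Z_t=U_t+N_t'$, both are $\Theta\big(n^{3/5}(\log n)^{2/5}\big)$.

In particular, two identical Gaussian channels in series have infinite dispersion, whatever the relay does.

**Theorem 3.** If $R=\sigma^2P+\eta$ with $\eta>0$, then $\Delta_n^{\rm ex}=\Theta(\sqrt{n\log n})$ and $|\Delta_n^{\rm pk}|=O(\sqrt n)$. As $\eta\downarrow0$, both the lower and upper limits in $n$ of $\Delta_n^{\rm pk}/\sqrt n$ are $\Theta\big(\eta^{-1/4}\sqrt{\log(1/\eta)}\big)$.

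I do not determine the leading constants in Theorems 2 and 3.

### Outline of the method

Dikaliotis, Dimakis, Ho and Effros [1] studied the sublinear term of the delay in packet erasure networks. They viewed the information held by a relay as a queue, and found that tied bottlenecks enlarge this term. They also found that an allocation fixed in advance pays for the worst of several fluctuations, whereas coding pools them.

For Theorem 1 we build a code that similarly pools the fluctuations of the two cuts of the relay channel. For Theorem 2 we take their queue view and show that tied cuts force a short queue. A short queue forces the relay to decode approximately and often, and this costs rate.

## 2. Preliminaries

To cover both channels, write $Z=\kappa Y+U+N'$ with $\kappa\in\{0,1\}$. Sections 3 and 4 use $\kappa=1$. Put

$$\tau^2=\kappa+\sigma^2,\quad v=\sigma^2/\tau^2,\quad T=\kappa X+U,\quad G=\kappa N+N',\quad W=(\sigma^2N-\kappa N')/\tau^2 .$$

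Then $Z=T+G$. The vectors $W$ and $G$ are independent, with coordinate variances $v$ and $\tau^2$. Let $\phi_x$ denote the $\mathcal N(0,xI)$ density in any dimension. Throughout, $n$ is sufficiently large.

For a fixed message, the bijections $(Y,Z)\mapsto(N,N')\mapsto(W,G)\mapsto(W,Z)$ preserve Lebesgue measure. Indeed, the middle map is linear with determinant one, and the others shift each coordinate by a function of earlier ones. Hence

$$p(Y,Z\mid M)=\phi_1(N)\phi_{\sigma^2}(N')=\phi_v(W)\phi_{\tau^2}(G),\tag{1}$$

and $Z$ has density $\phi_{\tau^2}(G)$ given $(M,W)$.

**Lemma 4** (the standard information-spectrum converse; cf. [6]). For any probability density $q$ and any $u>0$, each of the events

$$\{\hat M=M,\ \phi_1(N)\le e^{L-u}q(Y)\},\qquad\{\hat M=M,\ \phi_{\tau^2}(G)\le e^{L-u}q(Z)\}$$

has probability at most $e^{-u}$. The first bound also holds conditionally on $N'$.

*Proof.* Condition on $N'$ in the first case and on $W$ in the second. The decoding sets $D_m$, in $Y$-space or $Z$-space respectively, are disjoint. The probability is at most $e^{-L}\sum_m e^{L-u}q(D_m)\le e^{-u}$. ∎

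For any real $a$ and any $S>0$, define

$$i_1=\log\frac{\phi_1(N)}{\phi_{1+S}(Y-aU)},\qquad i_2=\log\frac{\phi_{\tau^2}(G)}{\phi_{\tau^2(1+S)}(Z)}.$$

By causality, $\phi_{1+S}(Y-aU)$ is a probability density in $Y$, so Lemma 4 applies to both. Expanding gives

$$i_1=n\mathsf C(S)+\frac{\|X-aU\|^2-nS}{2(1+S)}+\xi_1,\qquad i_2=n\mathsf C(S)+\frac{\|T\|^2/\tau^2-nS}{2(1+S)}+\xi_2,\tag{2}$$

where

$$\xi_1=\frac{2\langle X-aU,N\rangle-S(\|N\|^2-n)}{2(1+S)},\qquad \xi_2=\frac{2\langle T,G\rangle-S(\|G\|^2-n\tau^2)}{2\tau^2(1+S)}.$$

These are sums of martingale differences, so $\mathbb E\xi_1^2$ and $\mathbb E\xi_2^2$ are $O(n)$.

**Lemma 5** (on–off power control, as in [3, 7]). Suppose there are codes of every large length $n'$, with exponentially many messages and error $O(n'^{-1/2})$, such that $\mathbb E\|X\|^2\le n'P$, $\mathbb E\|U\|^2\le n'R$, and $\|U\|^2\le2n'R$ always. Then for a suitable $n'=n-O(\sqrt n)$, some length-$n$ code with at least as many messages satisfies the expected constraint and has error at most $\epsilon$.

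*Proof.* Add dummy messages until the original ones form a fraction $1-\epsilon+K_1n^{-1/2}$, up to rounding. The first source symbol is $n^{1/4}$ for an original message and $0$ for a dummy. The relay reads this flag with error $e^{-\Omega(\sqrt n)}$. Each transmitter then runs the given code or stays silent accordingly. A large constant $K_1$ gives error at most $\epsilon$. Taking $n'=n-\lceil K_2\sqrt n\rceil$ with $K_2$ large gives the power constraints. ∎

## 3. Theorem 1: converse

Take $a,S$ as in Theorem 1. Put $\lambda=1/(1+a\tau^2)$, $E_0=n(P+aR)$ and $\mathcal E=\|X\|^2+a\|U\|^2-E_0$. Direct expansion gives

$$\|X-aU\|^2+a\|T\|^2=nS+an\tau^2S+(1+a)\mathcal E.\tag{3}$$

Since $(X-aU)+aT=(1+a)X$, equations (2) and (3) yield

$$i:=\lambda i_1+(1-\lambda)i_2=nC+k_1(\mathcal E+\Xi)+k_2\Xi',\tag{4}$$

where

$$\Xi=2\langle X,N\rangle-S(\|N\|^2-n),\qquad \Xi'=2\langle T-SN,N'\rangle-S(\|N'\|^2-n\sigma^2).$$

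Let $\Gamma_1$ be $k_1\Xi$ with $X$ rescaled to squared norm $nP$. Let $\Gamma_2$ be $k_2\Xi'$ with $T-SN$ rescaled to squared norm $n(\tau^2S+S^2)$. For a zero vector, use any fixed direction.

The vector $T-SN$ is a function of $(M,N)$. By rotation invariance, $\Gamma_2$ is therefore independent of $(M,N)$, and hence of $\Gamma_1$. Also, each $\Gamma_j$ is distributed as a sum of $n$ i.i.d. centered variables with variance $V_j$ and finite third moment.

By Chebyshev's inequality and Gaussian tails, the following event $\mathcal R$ has probability $1-O(n^{-1/2})$:

* $\xi_1,\xi_2,\Xi,\langle T,N\rangle$ and $\|N\|^2-n$ have absolute value at most $n^{3/4}$;
* the components of $N$ along $X$, and of $N'$ along $T-SN$, have absolute value at most $\log n$.

On $\mathcal R$,

$$\begin{aligned}\|X\|^2=nP+O(n^{3/4})&\ \Longrightarrow\ k_1\Xi=\Gamma_1+O(n^{1/3}),\\ \|T\|^2=n\tau^2S+O(n^{3/4})&\ \Longrightarrow\ k_2\Xi'=\Gamma_2+O(n^{1/3}).\end{aligned}\tag{5}$$

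We may assume $L\ge nC-n^{3/4}$. Let $\mathcal S$ be the event that $\mathcal R$ holds, $\hat M=M$, and $i_1,i_2\ge L-\log n$. By Lemma 4, $\Pr[\mathcal S]\ge1-\epsilon-O(n^{-1/2})$.

On $\mathcal S$, (2) gives $\|X-aU\|^2\ge nS-O(n^{3/4})$ and $\|T\|^2\ge n\tau^2S-O(n^{3/4})$. By (3), $\mathcal E\ge-O(n^{3/4})$. If also $\mathcal E\le2n^{3/4}$, then (3) gives $\|T\|^2=n\tau^2S+O(n^{3/4})$, and so

$$k_1(\mathcal E+\Xi)+\Gamma_2\ge L-nC-O(n^{1/3}).\tag{6}$$

**Peak constraint.** Here $\mathcal E\le0$, and $\|X\|^2=nP-O(n^{3/4})$ on $\mathcal S$. Therefore

$$\Pr[\Gamma_1+\Gamma_2\ge L-nC-O(n^{1/3})]\ge1-\epsilon-o(1).$$

The central limit theorem gives the lower bound on $\Delta_n^{\rm pk}$.

**Expected constraint.** We use a supporting-line argument, as in [7], conditionally on $(M,N)$. Let $\zeta=\sqrt{V_2n\log n}$, fix $\delta\in(0,1/3)$, and suppose $L\ge nC-(1-3\delta)\zeta$. Put $g=\delta\zeta/k_1$ and $\pi=\Pr[\mathcal S\mid M,N]$. We claim that

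$$E_0+\mathcal E\ge\pi\,(E_0+g-\Xi).\tag{7}$$

This is trivial if $\pi=0$. Otherwise $|\Xi|\le n^{3/4}$ and $\mathcal E\ge-O(n^{3/4})$, because both are functions of $(M,N)$. There are three cases. In the last two, $\mathcal E\le 2n^{3/4}$, so (6) holds on $\mathcal S$.

* If $\mathcal E+\Xi\ge g$, then (7) follows from $\pi\le1$.
* If $-\sqrt n\log n\le\mathcal E+\Xi<g$, then (6) forces $\Gamma_2\ge-(1-\delta)\zeta$. By Berry–Esseen, $1-\pi\ge n^{-1/2+\delta/2}$. The right side of (7) is then at most $E_0+g-\Xi-\Omega(n^{1/2+\delta/2})\le E_0+\mathcal E$.
* If $\mathcal E+\Xi<-\sqrt n\log n$, then (6) forces $\Gamma_2\ge0$. So $\pi\le2/3$, and (7) holds.

Taking expectations in (7),

$$(1-\epsilon)E_0\ge\big(1-\epsilon-O(n^{-1/2})\big)(E_0+g)-O(\sqrt n).$$

This gives $g=O(\sqrt n)$, a contradiction. Hence $\Delta_n^{\rm ex}\ge(1-o(1))\zeta$. ∎

## 4. Theorem 1: achievability

Decoding requires both $i_1$ and $i_2$ to reach about $L$. We build a code that holds $i_1$ at $L+o(\sqrt n)$ for almost every noise realization, so that only the weighted sum $i$ matters.

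Each packet is sent slightly above the first-hop capacity and is followed by a weak tail. The relay listens to the tail until it can decode, and then helps transmit the rest. This rule is related to dynamic decode-and-forward [8] and to threshold stopping [9].

**Proposition 6.** Let $|\beta|\le\log n$ and $\chi\in\{0,1\}$. There is a code with $L=nC+\beta\sqrt n+O(n^{0.45})$ that always satisfies $nP-n^{0.45}\le\|X\|^2\le nP$ and $\|U\|^2\le(1+\chi)nR$. Outside an event of probability $n^{-2}$:

1. $\|U\|^2=nR-\chi\Xi/a-n^{0.42}+O(n^{0.4})$;
2. $\|T\|^2=n\tau^2S+O(n^{3/4})$;
3. $\hat M=M$ whenever $i\ge nC+\beta\sqrt n+n^{0.46}$.

*Proof.* **Parameters.** Put $d=n^{0.42}$, $w=n^{0.4}$ and $J=2\lceil n^{0.3}\rceil$. Divide time into consecutive blocks $I_1,\dots,I_J$ of lengths

$$B_j=n^{0.45}+b\min(j,J-j)+O(1),$$

where $b\sim n^{0.4}$ is chosen so that the lengths sum to $n$. Then

$$B_j=O(n^{0.7}),\qquad B_{j+1}-B_j=O(w),\qquad \sum_jd^2/B_j=O(n^{0.44}\log n).\tag{8}$$

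Let $s_j=1$ for $j\le J/2$, and $s_j=-1$ otherwise. Define $L_j$ and powers $f_j,h_j,c_j$ by

$$L_j=B_jC+s_jd+\frac{\beta\sqrt n}J,\quad B_j\mathsf C(f_j)=L_j-w,\quad h_j=\frac{4(1+S)w}{B_j},\quad c_j=P-f_j-h_j.$$

Uniformly in $j$, we have $f_j=S+O(d/B_j)$ and

$$c_j=a^2R-\big(2(1+S)s_j+o(1)\big)d/B_j.\tag{9}$$

The message consists of packets $M_1,\dots,M_{J-2}$, where $M_j$ has $\lceil e^{L_j}\rceil$ values. Put $L'=\sum_{j\le J-2}L_j=nC+\beta\sqrt n+O(n^{0.45})$. The prefix $M^j$ is empty for $j\le0$ and is the whole message for $j\ge J-2$.

**Source.** In block $j$, send

$$X=A(M^{j-2})+H(M^{j-1})+F(M^j).$$

The three codewords have i.i.d. centered Gaussian entries of variances $c_j,h_j,f_j$. All codewords are drawn independently for each block and prefix.

**Relay decoding.** At the start of block $j$, the relay has decoded $M^{j-2}$. For $2\le j\le J-1$, at time $t\in I_j$ it gives each candidate for $M_{j-1}$ the score

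$$\sum_{r\in I_{j-1}}\log\frac{\phi_1(Y_r-A_r-H_r-F_r)}{\phi_{1+f_{j-1}}(Y_r-A_r-H_r)}+\sum_{r\in I_j,\ r\le t}\log\frac{\phi_{1+f_j}(Y_r-A_r-H_r)}{\phi_{1+f_j+h_j}(Y_r-A_r)}.$$

Only $F$ in the first sum and $H$ in the second depend on the candidate. At the first time $t_j$ when a score reaches $L_{j-1}+6\log n$, the relay adopts that candidate. If none does, it guesses, and $t_j$ is the end of the block. Let $t_1,t_J$ be the ends of their blocks.

**Relay transmission.** In block $j$, let $K_t=A_t+H_t\mathbf 1\{t>t_j\}$. The relay sends $U_t=g_jK_t$, where $g_j=\sqrt{u_j/(c_jB_j)}$. The integer $u_j$ is the target

$$E_j^*=R(B_1+\dots+B_j)-d-\chi\,\Xi_{j-2}/a$$

minus the energy already spent, rounded down and clipped to $[0,\lfloor 2nR\rfloor]$. Here $\Xi_{j-2}$ is the contribution of the first $j-2$ blocks to $\Xi$, which the relay computes from $M^{j-2}$ and $Y$. The relay falls silent rather than exceed energy $(1+\chi)nR$.

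**Destination.** Call $\omega=(t_j,u_j)_{j\le J}$ a schedule. There are $n^{O(J)}$ schedules. A message $m$ and a schedule determine $T=X+g_jK$. Let $p_t(\omega)$ be the variance of $T_t$ over the random codebook, for fixed $(m,\omega)$. Put

$$D_j(m,\omega)=\sum_{t\in I_j}\log\frac{\phi_{\tau^2}(Z_t-T_t(m,\omega))}{\phi_{\tau^2+p_t(\omega)}(Z_t)}.$$

The destination outputs any $m$ for which some $\omega$ satisfies

$$\sum_{j=l}^{J-2}(D_{j+2}-L_j)\ge n^{0.31}\qquad\text{for all }1\le l\le J-2.\tag{10}$$

**False acceptances.** We analyze an ideal system in which the relay uses the true packets and tests only the true candidate. Its outputs are independent of all codewords with wrong prefixes.

For a wrong relay candidate, the exponential of the score at any fixed time has mean one. By Markov's inequality and a union bound, some wrong score reaches its threshold with probability $O(n^{-5})$.

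At the destination, at most $2^J\exp(\sum_{j=l}^{J-2}L_j)$ messages have their first wrong packet at position $l$. For each of them and each fixed schedule, $\exp(\sum_{j=l}^{J-2}D_{j+2})$ has mean one. So a wrong message passes (10) with probability at most $n^{O(J)}e^{-n^{0.31}}$.

**Typicality.** Normalize the five true sequences $A,H,F,N,N'$ to unit variance. By Bernstein's inequality, with probability $1-e^{-\Omega(\log^2n)}$, all their squared norms and inner products on every interval $I$ are within $\sqrt{|I|}\log^2n$ of their means. Assume this event and no false acceptance. The remaining analysis is deterministic. On any subinterval of a block, quadratic expressions in these sequences with bounded coefficients equal their nominal values up to $O(n^{0.36})$.

The true score starts block $j$ at $L_{j-1}-w+o(w)$. Over the full block it would gain $(2+o(1))w$, in steps of size $O(\log^2n)$. It therefore crosses the threshold, with value $L_{j-1}+O(\log^2n)$. So the real and ideal systems coincide.

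On block $j$, $\|K\|^2=c_jB_j+O(w)$. The relay thus spends energy $u_j+O(w)$ whenever $u_j\le2RB_j$. Each $u_j$ corrects the previous discrepancy, so these errors do not accumulate. By induction, the energy spent through block $j$ is $E_j^*+O(w)$, and $u_j=RB_j+O(w)$ for $j\ge2$. This proves item 1 and shows that the energy cap is not reached.

For $j\ge2$, it follows from (9) that $ag_j=1+O(d/B_j)$ and

$$p_t=P+R+2\sqrt{Rc_j}+O(w/B_j)=\tau^2S-\Big(\frac{2(1+S)s_j}a+o(1)\Big)\frac d{B_j}.\tag{11}$$

Since $Jd=O(n^{0.72})$, item 2 follows.

**The two cuts.** We use the following consequence of Taylor's theorem. If $I\subseteq I_j$, $x=\Theta(1)$, $y\in\mathbb R^I$, $\|y\|^2=x|I|+O(d)$ and $x'=x+O(d/B_j)$, then

$$\log\phi_x(y)-\log\phi_{x'}(y)=O(d^2/B_j).\tag{12}$$

The true scores at their stopping times sum to $L'+O(J\log^2n)$. In blocks $2,\dots,J-2$, the terms belonging to time $t$ combine to give

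$$\log\frac{\phi_1(N_t)}{\phi_{x_t}(Y_t-K_t)},\qquad x_t=1+f_j+h_j\mathbf 1\{t\le t_j\}.$$

By (12), applied before and after $t_j$, replacing $x_t$ by $1+S$ changes the block sum by $O(d^2/B_j)$. So does replacing $K$ by $aU=ag_jK$, because $\langle Y-K,K\rangle=O(n^{0.36})$ on the block. The omitted blocks have total length $O(n^{0.45})$.

Similarly, (11) and (12) compare the true $D_j$ with the contribution of block $j$ to $i_2$. By (8),

$$i_1=L'+O(n^{0.45}),\qquad \sum_{j=3}^JD_j=i_2+O(n^{0.45}).\tag{13}$$

Suppose $i\ge nC+\beta\sqrt n+n^{0.46}$. By (13), the sum in (10) with $l=1$ is at least $n^{0.46}/2$. By (8) and (11), its terms are

$$D_{j+2}-L_j=-\Big(s_j+\frac{s_{j+2}}{a\tau^2}+o(1)\Big)d.$$

They are negative for $j\le J/2-2$, at least $d$ for $j>J/2$, and $O(d)$ for the two remaining indices. So every sum in (10) is at least $d$. This proves item 3.

**Fixing the codebook.** For a given codebook, let $\varphi$ be the fraction of messages with $nP-n^{0.45}\le\|X\|^2\le nP$. Let $\psi$ be the probability of the excluded events. Over the ensemble, $\|X\|^2/P$ is $\chi^2_n$, so $\mathbb E\varphi\ge n^{-1/2}$. Also $\mathbb E\psi=O(n^{-5})$.

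Some codebook therefore has $\varphi-n^2\psi\ge1/n$. Keep only the messages counted by $\varphi$. This costs at most $\log n$ nats, and the excluded events now have probability at most $\psi/\varphi\le n^{-2}$. ∎

**Completion of Theorem 1.** For the peak constraint, take $\chi=0$. By (4) and (5), $i=nC+\Gamma_1+\Gamma_2+O(n^{0.45})$ with probability $1-o(1)$. Any fixed $\beta<-\sqrt{V_1+V_2}\,Q^{-1}(\epsilon)$ gives error below $\epsilon$.

For the expected constraint, take $\chi=1$. Item 1 and $\mathbb E\Xi=0$ give $\mathbb E\|U\|^2\le nR$. Item 1 also gives $\mathcal E+\Xi=O(n^{0.45})$. Hence $i=nC+\Gamma_2+O(n^{0.45})$ with probability $1-O(n^{-1/2})$. With $\beta=-\sqrt{V_2\log n}-1$, Berry–Esseen bounds the error by $O(n^{-1/2})$. Apply Lemma 5. ∎

## 5. Achievability when $R\ge\sigma^2P$

From now on, $\kappa\in\{0,1\}$, $C=\mathsf C(P)$ and $p=2+2\kappa$. We use a parameter

$$n^{-1/(2p+1)}\le\nu\le\nu_0,$$

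where $\nu_0$ is a small constant. The relay's queue will have size about $\nu n$. Constants depend only on $P,\sigma,\epsilon$.

**Proposition 7.** Let $R\ge\sigma^2P$ and $n^{-1/2}\le\varepsilon\le1/2$. There is a peak-constrained code with error at most $\varepsilon$ and

$$nC-L\le O(\nu^pn)+O\Big(\sqrt{\tfrac n\nu\log\tfrac1{\nu\varepsilon}}\Big).$$

If $R\ge\sigma^2P+K_0\nu^2$, for a suitable constant $K_0$, the first term can be omitted.

*Proof.* We use block-Markov decode-and-forward [2] with unequal blocks. Put $B_j=\lfloor\frac{n\nu}{2+\nu}(1+\nu)^{-|j|}\rfloor$, and keep the indices $-m\le j\le m$ for which $B_j\ge\nu\sqrt n$. Then $n-O(\sqrt n)\le\sum B_j\le n$ and $B_j/B_{j+1}=1+O(\nu)$.

Choose powers $f,c$ with $f+c=P-K\sqrt{\log(1/\varepsilon)/n}$, where $K$ is a large constant. The packets are $M_{-m},\dots,M_{m-1}$, and other indices carry fixed dummies. Draw independent standard Gaussian codebooks $F_j,A_j$.

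In block $j$, the source sends $\sqrt fF_j(M_j)+\sqrt cA_j(M_{j-1})$. The relay is silent in the first block, and afterwards sends $(\sqrt{\psi_j}-\kappa\sqrt c)A_j(M_{j-1})$. Here $\psi_{j+1}=\psi(B_j/B_{j+1})$, with

$$\psi(x)=(\tau^2+\kappa f)\Big[\Big(\frac{\tau^2(1+f)}{\tau^2+\kappa f}\Big)^x-1\Big],\qquad\psi(1)=\sigma^2f.$$

**Rate.** The relay decodes $M_j$ from block $j$. The destination decodes it from blocks $j$ and $j+1$, treating $F_{j+1}$ as noise. Both first subtract the known term $A_j$. By the choice of $\psi$, their information densities have the same mean:

$$B_j\mathsf C(\kappa f/\tau^2)+B_{j+1}\mathsf C\big(\psi_{j+1}/(\tau^2+\kappa f)\big)=B_j\mathsf C(f).$$

Put $\ell_j=\log(8n/(\varepsilon B_j))$, and give packet $j$ size $B_j\mathsf C(f)-K\sqrt{B_j\ell_j}$ nats. Decode with a threshold $\ell_j$ above that size. By the Bernstein and Markov inequalities, each decoding step, supplied with the correct earlier packets, fails with probability at most $2e^{-\ell_j}$. The total is at most $\varepsilon/2$. Summing over the geometric block lengths,

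$$\sum_j\sqrt{B_j\ell_j}=O\Big(\sqrt{\tfrac n\nu\log\tfrac1{\nu\varepsilon}}\Big).$$

The remaining rate loss is $O(cn+\sqrt{n\log(1/\varepsilon)})$.

**Energy.** Let $\Psi=(\sqrt\psi-\kappa\sqrt c)^2$. The relay's mean energy is

$$\sum_{j=-m}^{m-1}B_{j+1}\Psi(B_j/B_{j+1})\le n(\sigma\sqrt f-\kappa\sqrt c)^2+O(\nu^2n).$$

This holds because the linear Taylor terms sum to $\Psi'(1)(B_{-m}-B_m)=0$.

Take $c=K_1\nu^p$ with $K_1$ large. For either value of $\kappa$, the mean energy is then at most $nR-\nu^2n$. If $R\ge\sigma^2P+K_0\nu^2$, the same holds with $c=0$.

Let each transmitter fall silent rather than exceed its budget. Since $\nu^2n\ge n^{3/5}$, Bernstein's inequality shows that this adds at most $\varepsilon/2$ to the error. ∎

## 6. The queueing converse

**Proposition 8.** There is a constant $c_0>0$ such that, if $\sigma^2P\le R\le\sigma^2P+\nu^2$, every code under either power constraint satisfies

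$$nC-L\ge\min\Big\{\nu^pn,\ c_0\sqrt{\tfrac n\nu\log\tfrac1\nu}\Big\}.$$

*Proof.* Put $s=\max(nC-L,\sqrt n)$. We may assume $s\le\nu^pn$. Define $i_1,i_2$ with $a=0$ and $S=P$, and let $i_1(t),i_2(t)$ be their partial sums up to time $t$.

### Step 1: the queue is short

Apply Lemma 4 with $u=3\log n$ to the following $O(n)$ information densities:

* $i_1$ and $i_2$;
* the version $i_1'$ of $i_1$ with $a=\nu^2$;
* for each $t$, the versions of $i_1,i_2$ in which the first $t$ reference variances are divided by $1+\nu$, or by $1-\nu$.

Let $\mathcal S$ be the event that $\hat M=M$ and all of these are at least $L-3\log n$. Then $\Pr[\mathcal S]\ge1-\epsilon-O(n^{-2})$. Under either constraint,

$$\mathbb E[\|X\|^2\mid\mathcal S]\le nP+O(1),\qquad\mathbb E[\|U\|^2\mid\mathcal S]\le nR+O(1).$$

By (2), $\mathbb E[i_1\mid\mathcal S]\le nC+O(\sqrt n)$. In particular, $L\le nC+O(\sqrt n)$.

Applied to $i_1'$, (2) gives $\mathbb E[\|X-\nu^2U\|^2\mid\mathcal S]\ge nP-O(s)$. Hence

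$$\mathbb E[\langle X,U\rangle\mid\mathcal S]\le O(\nu^2n+s/\nu^2).$$

When $\kappa=1$, the right side is $O(\nu^2n)$. For both values of $\kappa$, we obtain $\mathbb E[\|T\|^2\mid\mathcal S]\le n\tau^2P+O(\nu^2n)$. Thus $\mathbb E[i_2\mid\mathcal S]\le nC+O(\nu^2n)$.

The variables $i_k-L+3\log n$ are nonnegative on $\mathcal S$. By Markov's inequality, on a subevent with at least half the probability of $\mathcal S$,

$$i_1\le L+O(s),\qquad i_2\le L+O(\nu^2n).\tag{14}$$

Comparing $i_1$ with its variance-perturbed versions gives, for every $t$ and both signs,

$$\frac t2\log(1\pm\nu)\mp\frac{\nu\|Y^t\|^2}{2(1+P)}\le O(\nu^2n).$$

Therefore $\|Y^t\|^2=(1+P)t+O(\nu n)$. Likewise $\|Z^t\|^2=\tau^2(1+P)t+O(\nu n)$.

By Kolmogorov's maximal inequality, with probability $1-o(1)$ we also have $\|N^t\|^2=t+O(\nu n)$ and $\|G^t\|^2=\tau^2t+O(\nu n)$ for all $t$. Let $\mathcal S'$ be the intersection of these events. It has probability at least $(1-\epsilon)/2-o(1)$. For some $b=\Theta(\nu n)$ with $b\ge s$, on $\mathcal S'$,

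$$|i_1(t)-tC|\le b,\qquad|i_2(t)-tC|\le b\qquad\text{for all }t.\tag{15}$$

The difference $i_1(t)-i_2(t)$ plays the role of the queue in [1].

### Step 2: a short queue lets the relay track the codeword

Fix $t$. In this step, vectors are truncated to length $t$, and $x_m$ is the codeword of $m$. Put $q_1=\phi_{1+P}$ and $q_2=\phi_{\tau^2(1+P)}$.

Let $\pi(m\mid z)$ be the probability that the decoder outputs $m$ when $z$ is extended to length $n$ by independent $q_2$ samples. Define

$$\mathcal L(z)=\{m:\pi(m\mid z)\ge e^{-(n-t)C-3b}\},\qquad\text{so that}\qquad|\mathcal L(z)|\le e^{(n-t)C+3b}.$$

Given $M$, all of $W$, and $Z^t$, the true continuation has likelihood ratio $e^{i_2(n)-i_2(t)}$ relative to $q_2$. On $\mathcal S'$ this is at most $e^{(n-t)C+2b}$, and decoding is correct. Hence

$$\Pr[\mathcal S',\ M\notin\mathcal L(Z^t)]\le e^{-b}.\tag{16}$$

Let $\Pi(y,z)$ consist of those $m\in\mathcal L(z)$ that satisfy (15) at time $t$, with the densities computed as if $m$ had been sent. Choose $M'$ uniformly from $\Pi(Y^t,Z^t)$, or arbitrarily if this set is empty.

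Consider the probability density $\mu(y,z)=q_1(y)\phi_{\sigma^2}(z-\kappa y-U(y))$. Let $W_m$ be $W$ computed as if $m$ had been sent. By (1), each $m\in\Pi$ satisfies

$$p(m,y,z)\le e^{tC-L+b}\mu(y,z),\qquad\mu(y,z)\le e^{2b}\phi_v(W_m)q_2(z).\tag{17}$$

The first inequality gives

$$\Pr[M\in\Pi,\ |\Pi|\le e^{L-tC-2b}]\le e^{-b}.\tag{18}$$

Put $r=112b/v$. Let $F(y,z)$ count the ordered pairs $m,m'\in\Pi$ with $\|x_m-x_{m'}\|^2>r$. At least half of these pairs have $\|W_{m'}\|\le\|W_m\|$. Moreover,

$$W_{m'}=W_m+v(x_m-x_{m'}).$$

If $W_m\sim\phi_v$, the inequality $\|W_{m'}\|\le\|W_m\|$ therefore has probability at most $e^{-vr/8}$. For each pair, use the second bound in (17) and change variables from $(y,z)$ to $(W_m,z)$. Summing over pairs in $\mathcal L(z)$ gives

$$\int F\mu\le2e^{2b}\,e^{2(n-t)C+6b}\,e^{-vr/8}.$$

Consequently,

$$\begin{aligned}\Pr\big[M\in\Pi,\ |\Pi|>e^{L-tC-2b},\ \|x_M-x_{M'}\|^2>r\big]&\le e^{2(tC-L)+3b}\int F\mu\\&\le2e^{2s+11b-vr/8}\le2e^{-b}.\end{aligned}\tag{19}$$

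Take a union bound of (16), (18) and (19) over $t$. We obtain an event $\mathcal A\subseteq\mathcal S'$, of probability at least $\gamma=(1-\epsilon)/3$, on which every prefix $X^t$ is estimated with squared error at most $r$.

Fix $N'$ and the estimators' random seeds at values for which the conditional probability of $\mathcal A$ is still at least $\gamma$. The law of $(M,N)$ is unchanged, and the estimate of $X^t$ is now a function of $Y^t$.

Write $\tilde{\mathbb E}=\mathbb E[\,\cdot\mid\mathcal A]$. Since $\xi_1$ depends only on $(M,N)$, (2) and (14) give

$$\tilde{\mathbb E}\|X\|^2\le nP+O(s).\tag{20}$$

### Step 3: tracking costs rate

Put $\delta=P/(2(1+P))$, $B=\lceil r/\delta\rceil$ and $J=\lfloor n/B\rfloor=\Theta(1/\nu)$. Divide time into $J$ blocks with lengths $B_j\in[B,2B]$. From here on, $X_j,Y_j,N_j$ denote blocks. By Step 1, on $\mathcal A$ each $X_j$ lies in a fixed centered ball $\mathbb B_j$ of squared radius $O(B)$.

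Let $\mu_j$ be the law of $X_j$ given $Y_{<j}$ and $\mathcal A$, in a version always supported on $\mathbb B_j$. Let $I(\mu_j)$ be the mutual information of input $\mu_j$ across a fresh standard Gaussian channel. We first show that

$$L\le\sum_j\tilde{\mathbb E}I(\mu_j)+O(\sqrt n).\tag{21}$$

Put $\ell_j=\log\big(\phi_1(N_j)/(\mu_j*\phi_1)(Y_j)\big)$ and $\bar\ell_j=\mathbb E[\ell_j\mid M,Y_{<j}]$. The product of the denominators is a probability density in $Y$. Integrating the tail bound of Lemma 4 gives $\tilde{\mathbb E}\sum\ell_j\ge L-1/\gamma$. Also, $\tilde{\mathbb E}\bar\ell_j=\tilde{\mathbb E}I(\mu_j)$ by the definition of $\mu_j$.

The gradient of $\ell_j$ in $N_j$ is $X_j$ minus a posterior mean under the prior $\mu_j$. Its squared norm is $O(B)$ when $X_j\in\mathbb B_j$. By the Gaussian Poincaré inequality, the martingale differences $(\ell_j-\bar\ell_j)\mathbf 1\{X_j\in\mathbb B_j\}$ have variance $O(B)$. Their sum has second moment $O(n)$, so its mean given $\mathcal A$ is $O(\sqrt n)$. This proves (21).

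Say that block $j$ *fails* if the estimate of $X_j$ made at the end of that block has squared error above $r$. Let $\alpha_j=\Pr[\text{block }j\text{ fails}\mid M,Y_{<j}]$. No block fails on $\mathcal A$, so

$$\sum_j\tilde{\mathbb E}\alpha_j\le\frac1\gamma\sum_j\Pr[\text{the first failure is at }j]\le\frac1\gamma.\tag{22}$$

The quantity $\bar\alpha_j=\tilde{\mathbb E}[\alpha_j\mid Y_{<j}]$ is the estimator's failure probability for input $\mu_j$ and fresh unit-variance noise.

Put $\theta=\sqrt{\log J/(4B)}=o(1)$, and raise the noise variance to $1/(1-\theta)$. The likelihood ratio of the new noise to the old has second moment

$$\Big(1-\frac{\theta^2}{(1-\theta)^2}\Big)^{-B_j/2}\le e^{B_j\theta^2}\le J^{1/2}.$$

By Cauchy–Schwarz, the same estimator now fails with probability at most $J^{1/4}\sqrt{\bar\alpha_j}$. Projecting its output onto $\mathbb B_j$ shows that the minimum mean-square error at signal-to-noise parameter $1-\theta$ satisfies

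$$\operatorname{mmse}_j(1-\theta)\le r+O(B)J^{1/4}\sqrt{\bar\alpha_j}.$$

By (22) and Cauchy–Schwarz,

$$\sum_j\tilde{\mathbb E}\operatorname{mmse}_j(1-\theta)\le\delta n+O(nJ^{-1/4}).$$

The I-MMSE identity [10] states that $\frac d{dx}I(X;\sqrt xX+N)=\frac12\operatorname{mmse}(x)$. The function $\operatorname{mmse}$ is nonincreasing. Bounding the information at $x=1-\theta$ by the Gaussian capacity gives

$$I(\mu_j)\le B_j\mathsf C\Big(\frac{(1-\theta)\mathbb E_{\mu_j}\|X_j\|^2}{B_j}\Big)+\frac\theta2\operatorname{mmse}_j(1-\theta).$$

Insert this into (21). Use (20) and the tangent bound $\mathsf C(x)\le C+(x-P)/(2(1+P))$ to obtain

$$L\le nC-\delta\theta n+\frac\theta2\big(\delta n+O(nJ^{-1/4})\big)+O(s).$$

For $\nu_0$ small, this implies $\delta\theta n/4\le O(s)$. Hence $s\ge c_0\sqrt{(n/\nu)\log(1/\nu)}$. After decreasing $\nu_0$ again, this bound exceeds $\sqrt n$, so $s=nC-L$. ∎

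Conditioning on successful decoding, as in Step 3, is a known strong-converse technique [11]. A first-order tradeoff between rate and MMSE appears in [12].

## 7. Proofs of Theorems 2 and 3

**Theorem 2.** Take $\nu=(\log n/n)^{1/(2p+1)}$. Both terms in Propositions 7 and 8 then have order

$$n^{(p+1)/(2p+1)}(\log n)^{p/(2p+1)}.$$

Proposition 8 gives both lower bounds. Proposition 7 with $\varepsilon=n^{-1/2}$ gives the peak upper bound, and Lemma 5 transfers it to the expected constraint. Substitute $p=4$ for the degraded relay channel and $p=2$ for the channel without a direct link. ∎

**Theorem 3.** Apply Proposition 7 with $\nu=\min(\nu_0,\sqrt{\eta/K_0})$. For the peak constraint, take $\varepsilon=\min(\epsilon,1/2)$. For the expected constraint, take $\varepsilon=n^{-1/2}$ and use Lemma 5. This gives all the upper bounds. Proposition 8 with $\nu=\sqrt\eta$ gives the lower bound as $\eta\downarrow0$.

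Finally, $Z$ is a randomized function of $Y$, so every relay code yields a code for the first hop alone. Put $V=P(P+2)/(2(1+P)^2)$. The point-to-point converses in [6] and [7, Theorem 1], the latter after pairing real symbols into complex ones, give

$$\Delta_n^{\rm pk}\ge\sqrt{nV}\,Q^{-1}(\epsilon)-o(\sqrt n),\qquad\Delta_n^{\rm ex}\ge\sqrt{Vn\log n}-O(\sqrt n).$$

These are the remaining lower bounds. ∎

## References

1. T. K. Dikaliotis, A. G. Dimakis, T. Ho and M. Effros, "On the delay advantage of coding in packet erasure networks," arXiv:1211.3174.
2. T. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, 1979.
3. S. L. Fong and V. Y. F. Tan, "Achievable rates for Gaussian degraded relay channels with non-vanishing error probabilities," arXiv:1604.01566.
4. S. L. Fong and V. Y. F. Tan, "Strong converse theorems for multimessage networks with tight cut-set bound," arXiv:1606.04678.
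5. V. Y. F. Tan, papers on second-order asymptotics for the Gaussian multiple-access and broadcast channels, arXiv:2608.18231, 2609.18013 and 2611.01583.
6. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010; M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," ibid., 2009.
7. W. Yang, G. Caire, G. Durisi and Y. Polyanskiy, "Optimum power control at finite blocklength," arXiv:1406.5422.
8. K. Azarian, H. El Gamal and P. Schniter, "On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels," *IEEE Trans. Inf. Theory*, 2005.
9. Y. Polyanskiy, H. V. Poor and S. Verdú, "Feedback in the non-asymptotic regime," *IEEE Trans. Inf. Theory*, 2011.
10. D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
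11. W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," *ISIT*, 2009; H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.
12. R. Bustin and S. Shamai, "MMSE of 'bad' codes," *IEEE Trans. Inf. Theory*, 2013.
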